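# A short proof of the structure theorem for highest weight Kac–Moody monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li and Mokler attached a monoid to an integrable highest weight module of a Kac–Moody algebra. They proved that it is unit regular and has Bruhat and Birkhoff decompositions. These are indexed by a generalized Renner monoid whose idempotent lattice is the face lattice of the weight hull. We give a short proof, including the classification of the faces. It rests on one reflection argument in convex geometry and one comparison of pivots in block matrices. The same proof works for integrable modules whose weights lie in the Tits cone.

## 1. The theorem

Let $\mathfrak g$ be a complex Kac–Moody algebra, not necessarily symmetrizable, and let $\Pi$ be the set of nodes of its Dynkin diagram. Write $\alpha_i,\alpha_i^\vee,s_i$ $(i\in\Pi)$ for the simple roots, coroots and reflections, and $(W,S)$ for the Weyl group. For $J\subseteq\Pi$, let $W_J=\langle s_j:j\in J\rangle$ and let $\mathbb RJ$ be the real span of the $\alpha_j$, $j\in J$.

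Let $\mathbf G$ be the minimal Kac–Moody group, with its usual subgroups $\mathbf T$, $\mathbf N$ and $\mathbf U_\alpha$ ($\alpha$ a real root). Let $V=\bigoplus_{\eta\in\Omega}V_\eta$ be an integrable module whose set of weights $\Omega$ lies in the character lattice of $\mathbf T$, and let $\rho:\mathbf G\to GL(V)$ be the action. Put

$$G=\mathbb C^\times\rho(\mathbf G),\quad N=\mathbb C^\times\rho(\mathbf N),\quad T=\mathbb C^\times\rho(\mathbf T),\quad U_\alpha=\rho(\mathbf U_\alpha),$$

$$U^\pm=\langle U_\alpha:\pm\alpha>0\rangle,\qquad B^\pm=TU^\pm .$$

Let $\dot w\in N$ represent $w\in W$. We make two assumptions, which part 5 of the theorem verifies in the setting of [LLM].

- **(H1)** $\Omega$ lies in the Tits cone.
- **(H2)** No simple coroot vanishes identically on $\Omega$.

**Faces.** Let $H=\operatorname{conv}\Omega$, a $W$-invariant convex set. A *face* of $H$ is a convex subset $F$, possibly empty, which contains every segment of $H$ having an interior point in $F$. As in [LLM, §3], $F$ is *fundamental* if it is empty or its relative interior $\operatorname{ri}F$ contains a dominant point.

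A root is *parallel* to $F$ if it lies in the linear span of $F-F$. Put

$$I(F)=\{i:\alpha_i\text{ is parallel to }F\},\qquad K(F)=\{i:\alpha_i^\vee\text{ vanishes on }F\}.$$

**The monoid.** Let $e(F)\in\operatorname{End}V$ act on $V_\eta$ as $1$ if $\eta\in F$, and as $0$ otherwise. Put

$$E=\{e(F):F\text{ a face}\},\qquad \Lambda=\{e(F):F\text{ fundamental}\},$$

and let $M\subseteq\operatorname{End}V$ be the monoid generated by $G$ and $E$. The torus $T$ commutes with $E$, and

$$e(F)e(F')=e(F\cap F'),\qquad \dot w\,e(F)\,\dot w^{-1}=e(wF).\tag{1}$$

So $\overline N=NE=EN$ is a monoid, and $xT=Tx$ for $x\in\overline N$. The cosets form the *Renner monoid* $R=\overline N/T$.

A monoid is *unit regular* if each element is a product of a unit and an idempotent, in either order. The triple $(R,\Lambda,S)$ is a *generalized Renner–Coxeter system* [Go] if the following hold.

- **(R1)** $R$ is unit regular and its idempotents commute.
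- **(R2)** The unit group of $R$, together with $S$, is a Coxeter system.
- **(R3)** $\Lambda$ is closed under products and meets each conjugacy class of idempotents once.
- **(R4)** Any two idempotents $e\le f$ are simultaneously conjugate into $\Lambda$.
- **(R5)** For $e\in\Lambda$, the groups $\{w:we=ew\}$ and $\{w:we=ew=e\}$ are standard parabolic subgroups.
- **(R6)** The set $\lambda^*(e)=\{s\in S:se=es\ne e\}$ increases with $e\in\Lambda$.

**Theorem.** Let $\epsilon,\delta\in\{+,-\}$.

1. There are Bruhat and Birkhoff decompositions
$$M=\bigsqcup_{x\in\overline N}U^\epsilon xU^\delta=\bigsqcup_{r\in R}B^\epsilon rB^\delta .$$
For $s\in S$ and $r\in R$,
$$B^\epsilon sB^\epsilon rB^\delta\subseteq B^\epsilon srB^\delta\cup B^\epsilon rB^\delta,\qquad B^\delta rB^\epsilon sB^\epsilon\subseteq B^\delta rsB^\epsilon\cup B^\delta rB^\epsilon .$$

2. $M=\bigsqcup_{e\in\Lambda}GeG$. The monoid $M$ is unit regular with unit group $G$. Each idempotent of $M$ is $G$-conjugate to exactly one element of $\Lambda$.

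3. $R$ is isomorphic to the inverse monoid of partial bijections $w|_F$ of $H$, where $w\in W$ and $F$ is a face. Its unit group is $W$. The map $F\mapsto e(F)T$ is a $W$-equivariant isomorphism from the face lattice of $H$ to the idempotent lattice of $R$. The set $\Lambda$ is a sublattice, and $(R,\Lambda,S)$ is a generalized Renner–Coxeter system.

4. $\Lambda=\{e\in E:B^+e=eB^+e\}$. For $e=e(F)\in\Lambda$ and $J=I(F)\cup K(F)$,
$$\{g\in G:ge=ege\}=B^+W_JB^+,\qquad\{g\in G:eg=ege\}=B^-W_JB^- .$$

5. Let $V$ be the irreducible module with dominant integral highest weight $\mu$. Call $J\subseteq\Pi$ *$\mu$-connected* if each connected component of $J$ contains a node $j$ with $\langle\mu,\alpha_j^\vee\rangle>0$. Suppose that $\Pi$ is $\mu$-connected. Then (H1) and (H2) hold, and $H=\operatorname{conv}(W\mu)$. The map $J\mapsto F_J=\operatorname{conv}(W_J\mu)$ is an order isomorphism from the $\mu$-connected sets to the nonempty fundamental faces. Moreover,
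$$I(F_J)=J,\qquad K(F_J)=\{k:\langle\mu,\alpha_k^\vee\rangle=0\text{ and }\langle\alpha_j,\alpha_k^\vee\rangle=0\text{ for all }j\in J\}.$$

## 2. Earlier work and what is new

For reductive algebraic monoids, the Bruhat decomposition is due to Renner [Re]. The finite type case of part 5 appears in Putcha and Renner [PR], and in related forms in work of Satake, Borel–Tits, Vinberg and Casselman (see [DK]).

Mokler [Mo1, Mo2] proved the corresponding decompositions for the face monoid of a symmetrizable Kac–Moody group, including the refinement indexed by $\overline N$. Up to scalars and a zero element, that is the case where $V$ is the sum of all irreducible modules with dominant integral highest weight.

The highest weight case is the main theorem of Li, Li and Mokler [LLM]. Theirs is the only proof of it that I know, and it takes more than thirty pages. Two other papers treat the convex geometry. Mokler [Mo3] describes the faces of invariant subcones of the Tits cone. Dhillon and Khare [DK] classify the faces for all highest weight modules, by an induction on rank that passes through non-integrable modules.

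**The contribution of this paper is the shorter proof.** It makes the following replacements.

| Step | In [LLM] | Here |
|---|---|---|
| Faces | Construct a simplex and compute relative interiors, using the finite/affine/indefinite trichotomy | Reflect one point (Lemma 1) |
| Root groups | Analyse weight strings case by case | Lemma 1 again |
| Existence of the cells | Use Levi decompositions and stabilizers | A rank one calculation (Lemma 4) |
| Disjointness | Compute stabilizers in $U_\alpha,T,N,G$, then solve $ge=fh$ | Compare pivots (Lemma 5) |
| Idempotents | Solve $ege=e$ | Compare an image and a kernel |

No result about monoids or about faces of weight hulls is quoted. Parts 1–4 use only (H1) and (H2). I know of no earlier proof in that generality, although related constructions are announced in [LLM, Mo3]. The auxiliary results of [LLM], such as the explicit formulas for relative interiors, meets and joins, are not needed and are not reproved.

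Several ingredients are borrowed.

- The sets $I(F)$ and $K(F)$, and the statement of Lemma 2 for cones, are in [Mo3].
- The relations in Lemma 3 are in [LLM] for highest weight modules. So is the use of $G=B^-NB^+$ to show that $G\Lambda G$ is a monoid.
- Deducing a Bruhat decomposition from rank one inclusions is Tits's classical argument. Such inclusions for monoids go back to Renner.
- Lemma 5 adapts the uniqueness of pivots in Gaussian elimination.
- Finite Renner monoids are realized by partial permutations in [EF].

## 3. Standard facts

**Convexity** [Ro, §§6 and 18].

- **(C1)** The relative interiors of the nonempty faces are nonempty and partition $H$. If $p\in\operatorname{ri}F$ and $y\in F$, then $p=ty+(1-t)z$ for some $z\in F$ and $0<t<1$. Thus $F$ is the smallest face containing $p$.
- **(C2)** Every face satisfies $F=H\cap\operatorname{aff}F$. If $H=\operatorname{conv}A$, then $F=\operatorname{conv}(F\cap A)$.

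In particular, a face is determined by the weights it contains. Also, $wF\subseteq F$ implies $wF=F$, since the two faces have equal dimension.

**The Weyl group** [Kac, Lemma 3.11 and Proposition 3.12]. If a reduced word for $w$ ends in $s_i$, then $w\alpha_i<0$. The Tits cone is convex, so under (H1) it contains $H$. The orbit of a point $y$ of the cone contains exactly one dominant point $y^+$. The stabilizer of a dominant point is generated by the simple reflections fixing it.

A point $y$ of the cone is negative on only finitely many positive real coroots. If $\langle y,\alpha_i^\vee\rangle<0$, replacing $y$ by $s_iy$ lowers that number by one. Repeating this step, which we call *raising*, therefore ends at $y^+$.

**The group** ([KP]; [MP, Chapter 6]). These standard properties of $\mathbf G$ and its action pass directly to $G$.

- **(G1)** $T$ acts by scalars on each $V_\eta$ and normalizes each $U_\alpha$. For $u\in U_\alpha$, we have $(u-1)V_\eta\subseteq\sum_{k\ge1}V_{\eta+k\alpha}$.
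- **(G2)** The map $w\mapsto\dot wT$ is a surjective homomorphism $W\to N/T$. We have $\dot wV_\eta=V_{w\eta}$ and $\dot wU_\alpha\dot w^{-1}=U_{w\alpha}$. We may take $\dot s_i\in U_{\alpha_i}U_{-\alpha_i}U_{\alpha_i}$.
- **(G3)** The sets $P_i^\epsilon=B^\epsilon\cup B^\epsilon\dot s_iU_{\epsilon\alpha_i}$ are subgroups, the minimal parabolic subgroups. For each fixed $\epsilon$ they generate $G$.

## 4. Faces

This section uses (H1) but not (H2).

**Lemma 1.** Let $F$ be a face, $p\in\operatorname{ri}F$, and $\alpha$ a real root with $\langle p,\alpha^\vee\rangle\ge0$. If $y+c\alpha\in H$ for some $y\in F$ and $c>0$, then $\alpha$ is parallel to $F$.

*Proof.* Write $p=ty+(1-t)z$ as in (C1). Then $H$ contains the point

$$q=t(y+c\alpha)+(1-t)z=p+tc\,\alpha$$

and its reflection $s_\alpha q=p-\bigl(tc+\langle p,\alpha^\vee\rangle\bigr)\alpha$. The point $p$ lies strictly between these two. Hence $q\in F$, and $q-p$ is a nonzero multiple of $\alpha$. ∎

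**Lemma 2.**

(a) If $F$ is fundamental, then $W_{I(F)}$ stabilizes $F$, and $y^+\in W_{I(F)}\,y$ for all $y\in F$.

(b) Each $W$-orbit of faces contains exactly one fundamental face. Two nested faces can be moved simultaneously to fundamental faces. The fundamental faces form a sublattice.

(c) If $F$ is fundamental, then $I=I(F)$ and $K=K(F)$ are disjoint and no edge joins them. The stabilizer of $F$ is $W_{I\cup K}=W_I\times W_K$, and its pointwise stabilizer is $W_K$.

*Proof.* All cases involving the empty face are trivial, with $I(\emptyset)=\emptyset$ and $K(\emptyset)=\Pi$.

(a) If $\alpha$ is parallel to $F$, then $s_\alpha F\subseteq H\cap\operatorname{aff}F=F$. A raising step takes $y\in F$ to $y+c\alpha_i\in H$ with $c>0$. By Lemma 1, applied with $p$ dominant, $i\in I(F)$. So raising stays in $F$ and uses only reflections from $W_{I(F)}$.

(b) Let $p\in\operatorname{ri}F$ and $p^+=wp$. Then $wF$ is fundamental. If $vF$ is also fundamental, then (a), applied to $vp$, gives $p^+\in\operatorname{ri}(vF)$. Hence $vF=wF$ by (C1).

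Suppose that $F\subseteq F'$ with $F'$ fundamental. By (a) we may choose $w\in W_{I(F')}$, and then $wF\subseteq wF'=F'$. This proves the claim about nested faces.

It also shows that every fundamental face containing $F$ contains its fundamental translate $wF$. So if $F$ is an intersection of two fundamental faces, then $wF\subseteq F$, and $F=wF$ is fundamental.

Finally, let $p'\in\operatorname{ri}F'$ and $p''\in\operatorname{ri}F''$ be dominant. A face contains their midpoint exactly when it contains $F'\cup F''$. So this dominant midpoint lies in the relative interior of $F'\vee F''$.

(c) For $k\in K$, the coroot $\alpha_k^\vee$ vanishes on $F-F$, hence on $\alpha_i$ for all $i\in I$. This proves the first claim and gives $W_{I\cup K}=W_I\times W_K$. This group stabilizes $F$, and $W_K$ fixes $F$ pointwise.

Conversely, let $wF=F$ and let $p\in\operatorname{ri}F$ be dominant. By (a), $vwp=p$ for some $v\in W_I$. So $vw$ is a product of simple reflections $s_i$ fixing $p$, and each of these stabilizes $F$ by (C1). If such an $s_i$ moves a point of $F$, then $i\in I$. Otherwise $i\in K$. Thus $w\in W_{I\cup K}$.

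Lastly, an element $w\ne1$ of $W_I$ makes some $\alpha_i$ with $i\in I$ negative. Since $\alpha_i$ is parallel to $F$, such a $w$ cannot fix $F$ pointwise. ∎

## 5. Operators

**Lemma 3.** Let $e=e(F)$, $p\in\operatorname{ri}F$, and let $\alpha$ be a real root with $\langle p,\alpha^\vee\rangle\ge0$. If $\alpha$ is parallel to $F$, then the elements of $U_{\pm\alpha}$ commute with $e$. Otherwise $U_\alpha e=\{e\}=eU_{-\alpha}$.

*Proof.* In the first case, by (C2), two weights that differ by a multiple of $\alpha$ are both in $F$ or both outside it. So $U_{\pm\alpha}$ preserve $\operatorname{im}e$ and $\ker e$.

In the second case, Lemma 1 shows that $\eta+k\alpha$ is not a weight when $\eta\in F$ and $k\ge1$. By (G1), $(u-1)e=0$ for $u\in U_\alpha$, and $e(v-1)=0$ for $v\in U_{-\alpha}$. ∎

We record two consequences, both trivial for $e=0$. First, take $p$ dominant and apply the lemma to the generators of $B^\pm$. This gives

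$$B^+e\subseteq eB^+,\qquad eB^-\subseteq B^-e\qquad(e\in\Lambda).\tag{2}$$

In particular, for $e\in\Lambda$, the group $B^+$ stabilizes $\operatorname{im}e$ and $B^-$ stabilizes $\ker e$.

Second, for any $e\in E$, any real root $\alpha$ and any sign $\delta$, there are $\beta,\gamma\in\{\pm\alpha\}$ with

$$U_\beta\,e\subseteq e\,U^\delta,\qquad e\,U_\gamma\subseteq U^\delta e.\tag{3}$$

In the parallel case, take $\beta=\gamma$ of sign $\delta$. Otherwise take $\beta$ with $\langle p,\beta^\vee\rangle\ge0$, and $\gamma=-\beta$.

**Lemma 4.** For $x\in\overline N$ and $i\in\Pi$,

$$P_i^\epsilon\,x\subseteq B^\epsilon\{x,\dot s_ix\}U^\delta,\qquad x\,P_i^\epsilon\subseteq U^\delta\{x,x\dot s_i\}B^\epsilon .\tag{4}$$

Consequently, for every $e\in E$,

$$GeG=U^\epsilon NeN\,U^\delta.\tag{5}$$

In particular, $G=U^\epsilon NU^\delta$.

*Proof.* Since $P=P_i^\epsilon$ is a group containing $\dot s_i$, we have both

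$$P=B^\epsilon\cup B^\epsilon\dot s_iU_{\epsilon\alpha_i}\qquad\text{and}\qquad P=P\dot s_i^{-1}=B^\epsilon\dot s_i\cup B^\epsilon U_{-\epsilon\alpha_i}.$$

So $P=B^\epsilon\{1,\dot s_i\}U_\beta$ for either choice of $\beta=\pm\alpha_i$. Taking inverses, also $P=U_\beta\{1,\dot s_i\}B^\epsilon$ for either choice.

Write $x=ne=e'n$ with $n\in\dot wT$ and $e,e'\in E$. By (3), one choice of $\beta$ gives

$$U_\beta x=nU_{w^{-1}\beta}\,e\subseteq xU^\delta,$$

and one choice gives

$$xU_\beta=e'U_{w\beta}\,n\subseteq U^\delta x.$$

This proves (4).

By (4), the set $U^\epsilon NeNU^\delta=B^\epsilon NeNB^\delta$ is stable under all $P_i^\epsilon$ on the left and all $P_i^\delta$ on the right. By (G3), it equals $GeG$. ∎

**Lemma 5.** If $ux=yv$ with $x,y\in\overline N$, $u\in U^\epsilon$ and $v\in U^\delta$, then $x=y$.

*Proof.* Write operators as block matrices, with blocks $a_{\zeta\eta}:V_\eta\to V_\zeta$. An element of $\overline N$ has at most one nonzero block in each row and each column.

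Define a partial order by letting $\eta\preceq\eta'$ if $\delta(\eta'-\eta)$ is a nonnegative combination of simple roots. By (G1), the diagonal blocks of $u^{\pm1}$ and $v^{\pm1}$ are identities, and $(v^{\pm1})_{\eta'\eta}\ne0$ implies $\eta\preceq\eta'$.

Suppose that $x_{\zeta\eta}\ne0$. Then $(yv)_{\zeta\eta}=(ux)_{\zeta\eta}=x_{\zeta\eta}\neq0$. So row $\zeta$ of $y$ has a nonzero block $y_{\zeta\eta'}$, and

$$x_{\zeta\eta}=y_{\zeta\eta'}\,v_{\eta'\eta}.$$

Hence $\eta\preceq\eta'$. The same argument, applied to $u^{-1}y=xv^{-1}$ and the block $y_{\zeta\eta'}$, gives $\eta'\preceq\eta$. Therefore $\eta'=\eta$ and $x_{\zeta\eta}=y_{\zeta\eta}$.

Thus $y$ agrees with $x$ at every nonzero block of $x$. By symmetry, $x=y$. ∎

## 6. Proof of the theorem

### Part 1

By (1) and Lemma 2(b), $G\overline NG=G\Lambda G$. For $e,f\in\Lambda$, Lemma 4 and (2) give

$$eGf=eB^-NB^+f\subseteq B^-eNfB^+\subseteq G\overline NG=G\Lambda G.$$

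So $G\Lambda G$ is a monoid containing $G$ and $E$, and hence $M=G\Lambda G$.

Now (5) gives $M=U^\epsilon\overline NU^\delta$. Lemma 5 shows that the sets $U^\epsilon xU^\delta$ are pairwise disjoint. Since $B^\epsilon xB^\delta=U^\epsilon(xT)U^\delta$, grouping them by $T$-cosets gives the decomposition indexed by $R$. The two inclusions follow from (4).

### Part 2

Let $g,h\in G$ and $e\in\Lambda$. The element $geh$ is invertible only if $e=1$, and

$$geh=(geg^{-1})(gh)=(gh)(h^{-1}eh).$$

So $M$ is unit regular with unit group $G$.

Suppose that $e(F')\in Ge(F)G$, with $F$ and $F'$ fundamental. By (5) and Lemma 5, $e(F')\in Ne(F)N$. Comparing images gives $F'=wF$ for some $w\in W$. So $F'=F$ by Lemma 2(b), and the union is disjoint.

Now let $geh$ be idempotent. Write $hg=b_-nb_+$ with $b_\pm\in B^\pm$ and $n\in N$. Then $geh$ is conjugate to the idempotent $m=b_+eb_-n$. By (2),

$$\operatorname{im}m=\operatorname{im}e,\qquad\ker m=n^{-1}\ker e.$$

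Thus $\ker m$ is a sum of full weight spaces and is a complement of $\operatorname{im}e$. The only such subspace is $\ker e$, so $m=e$. Uniqueness of $e$ follows from disjointness.

### Part 3

For $x\in\dot wTe(F)$, put $\phi(x)=w|_F$. This is well defined by (C2), because $x$ determines the set $F\cap\Omega$ and the action of $w$ on it. By (1), $\phi$ is a homomorphism from $\overline N$ onto the monoid of partial bijections $w|_F$.

To see that its fibres are the $T$-cosets, it suffices to show that $\dot w\,e(F)\in Te(F)$ whenever $w$ fixes $F$ pointwise. This is trivial for $F=\emptyset$. Otherwise, after conjugating, we may assume that $F$ is fundamental. Then $w\in W_{K(F)}$ by Lemma 2(c).

For $k\in K(F)$, the second case of Lemma 3 applies to both $\alpha_k$ and $-\alpha_k$. Hence $U_{\pm\alpha_k}e(F)=\{e(F)\}$, and $\dot s_ke(F)=e(F)$ by (G2). This proves the claim.

We may therefore identify $R$ with $\{w|_F\}$. Its units are the maps $w|_H$. The face $H$ is fundamental by Lemma 2(b), and $K(H)=\emptyset$ by (H2). So $W$ acts faithfully on $H$ by Lemma 2(c), and the unit group is $W$. This gives (R2).

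An idempotent partial bijection is the identity on its domain. So the idempotents of $R$ are the maps $\mathrm{id}_F$, and they satisfy

$$\mathrm{id}_F\,\mathrm{id}_{F'}=\mathrm{id}_{F\cap F'},\qquad w|_F=w\,\mathrm{id}_F=\mathrm{id}_{wF}\,w.$$

This gives the equivariant lattice isomorphism and (R1). Lemma 2(b) gives the sublattice property, (R3) and (R4).

The two groups in (R5) are the stabilizer and the pointwise stabilizer of $F$, so Lemma 2(c) gives (R5). It also gives $\lambda^*(e(F))=\{s_i:i\in I(F)\}$. The set $I(F)$ increases with $F$ by its definition, which is (R6).

### Part 4

The condition $B^+e=eB^+e$ says that $B^+$ stabilizes $\operatorname{im}e$. By (2), it holds for $e\in\Lambda$.

Conversely, suppose that it holds for $e=e(F)\neq0$, and let $p\in\operatorname{ri}F$. If $\langle p,\alpha_i^\vee\rangle<0$, then $U_{-\alpha_i}$ also stabilizes $\operatorname{im}e$, by Lemma 3. So $\dot s_i$ does too, and $s_iF=F$. Thus raising $p$ never leaves $\operatorname{ri}F$, and $F$ is fundamental.

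Now let $e=e(F)\in\Lambda$. The equation $ge=ege$ says that $g\operatorname{im}e\subseteq\operatorname{im}e$. By (2), for $g\in B^+\dot wB^+$ this is equivalent to $wF\subseteq F$.

Likewise, $eg=ege$ says that $g\ker e\subseteq\ker e$. For $g\in B^-\dot wB^-$ this is equivalent to $wF\supseteq F$. Either inclusion means $wF=F$, that is, $w\in W_J$.

### Part 5

We first recall why $H=\operatorname{conv}(W\mu)$, following [Kac, Proposition 11.3]. For a weight $\eta\ne\mu$, some $\eta+\alpha_i$ is a weight. Let $\zeta$ be the top of the $\alpha_i$-string through $\eta$. Then $\eta$ lies on the segment from $\zeta$ to $s_i\zeta$, and induction on the height of $\mu-\eta$ gives $\eta\in\operatorname{conv}(W\mu)$. In particular (H1) holds, so Lemma 2 applies.

Let $F\ne\emptyset$ be fundamental and put $I=I(F)$. By (C2), $F$ is the convex hull of $F\cap W\mu$, which equals $W_I\mu$ by Lemma 2(a). Hence

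$$F=F_I,\qquad\operatorname{aff}F=\mu+\mathbb RI.$$

The formula for $K(F)$ follows. If $\mu$ vanished on all coroots of a component $D$ of $I$, then $W_I\mu=W_{I\setminus D}\,\mu$, contradicting the formula for $\operatorname{aff}F$. So $I$ is $\mu$-connected.

Conversely, let $J$ be $\mu$-connected and put $F=H\cap(\mu+\mathbb RJ)$. Since $H\subseteq\mu-\sum_i\mathbb R_{\ge0}\alpha_i$, the set $F$ is a face, and $\alpha_i^\vee\ge0$ on $F$ for $i\notin J$. Also $W_J$ stabilizes $F$. So raising never leaves $\operatorname{ri}F$, and $F$ is fundamental.

Clearly $I(F)\subseteq J$, and $J\subseteq I(F)\cup K(F)$ by Lemma 2(c). So $J\setminus I(F)$ is a union of components of $J$ on whose coroots $\mu$ vanishes. It is therefore empty. Thus $I(F)=J$ and $F=F_J$.

The maps $J\mapsto F_J$ and $F\mapsto I(F)$ are thus mutually inverse, and both preserve inclusion. Taking $J=\Pi$ gives $I(H)=\Pi$, so $K(H)=\emptyset$, which is (H2). ∎

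## 7. A complement: the stabilizers

The proof above does not need the stabilizers computed in [LLM, §4.3]. For completeness we recover them, now using the standard Levi decompositions.

Let $0\ne e=e(F)\in\Lambda$, and put $I=I(F)$, $K=K(F)$ and $J=I\cup K$. For $D\subseteq\Pi$, let $G_D=\langle U_{\pm\alpha_i}:i\in D\rangle$ and $L_D=TG_D$. Let $Q^\pm$ be the normal closure in $U^\pm$ of the groups $U_\alpha$ with $\pm\alpha>0$ and $\alpha\notin\mathbb RJ$. The standard decompositions are

$$B^+W_JB^+=L_JQ^+,\qquad B^-W_JB^-=Q^-L_J,$$

$$L_J=L_IG_K,\qquad L_I=(L_I\cap U^\epsilon)\,W_IT\,(L_I\cap U^\epsilon).$$

**Corollary.** Put $Z=\{t\in T:te=e\}\,G_K$. Then

$$\{g\in G:ge=e\}=ZQ^+,\qquad\{g\in G:eg=e\}=Q^-Z.$$

For $g,h\in G$, we have $ge=eh$ if and only if $g\in lQ^+$ and $h\in Q^-lZ$ for some $l\in L_J$.

*Proof.* A root parallel to $F$ has its reflection in $W_J$, so it lies in $\mathbb RJ$. Hence Lemma 3 and (2) give $Q^+e=\{e\}=eQ^-$.

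By part 4, $L_J$ commutes with $e$, and $ge=eh$ forces $g\in L_JQ^+$ and $h\in Q^-L_J$. So it suffices to show that $\{l\in L_J:le=e\}=Z$. We saw in part 3 that $G_Ke=\{e\}$, so only $l\in L_I$ need be considered.

Suppose that $le=e$. Write $l=unu'$ with $u,u'\in L_I\cap U^\epsilon$, $n\in\dot wT$ and $w\in W_I$. Then $e=u(ne)u'$, so $ne=e$ by Lemma 5. By Lemma 2(c), $w\in W_I\cap W_K=\{1\}$. This holds for both signs $\epsilon$, so $l\in B^+\cap B^-$, which equals $T$ by (G1). ∎
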